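\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PA}{\Psi_{\rm AKLT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{Neural-network quantum states for the AKLT chain:\\ compact and nearly linear representations in two spin bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Affleck-Kennedy-Lieb-Tasaki (AKLT) state is a standard test of neural-network quantum states (NQS) built from restricted Boltzmann machines. For a ring of $N$ spins Pei and Clark gave exact NQS with $M=2N-2$ hidden units in the $xyz$ basis and $M\approx\frac52N^2$ in the $S^z$ basis, and their numerics suggested that $M=N$ is enough in the $xyz$ basis. Here we prove that conjecture for every $N\ge3$. We then show that the quadratic cost of the $S^z$ basis is not necessary. In this basis the AKLT state has an exact NQS with $M=O(N\log^2N)$ and finite parameters, and a network with just $M=N$ hidden units reaches any prescribed infidelity. We also prove that $M\ge(N/2-1)\log_23\approx0.79N$ is needed in every local basis, even for limits of NQS, and that any fixed fidelity needs $M\ge N\log_2(3/2)-O(1)$. The number of hidden units needed for arbitrary accuracy therefore lies between $0.79N-O(1)$ and $N$ in both bases.
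\end{abstract}

\noindent\textbf{Keywords:} neural-network quantum states, restricted Boltzmann machines, AKLT state, string order

\section{Introduction}

Restricted Boltzmann machines (RBMs) were the first neural-network quantum states (NQS) to be widely used for many-body problems~\cite{carleo}. Their cost is set by the number $M$ of hidden units, and exact constructions show how large $M$ has to be. Jastrow, graph and stabiliser states of $N$ spins all need at most $N$ hidden units~\cite{pei_stab}. Unlike the bond dimension of a matrix product state (MPS), however, $M$ can change when the local spin basis is rotated~\cite{gao,paul}.

The spin-1 AKLT state~\cite{aklt} is the standard example of a simple MPS that is awkward for an RBM. Its string order excludes short-ranged RBMs in the $S^z$ basis~\cite{chen}. Constructions of linear size in this basis use a second hidden layer or couplings between hidden units~\cite{he,pastori}, so they are no longer RBMs. Pei and Clark~\cite{pei} introduced a spin-1 RBM and constructed the periodic AKLT state in the $S^z$ basis with
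\begin{equation}
M=2N^2+N\lfloor (N-1)/2\rfloor+1 . \label{eq:old}
\end{equation}
Following Glasser et al.~\cite{glasser} they regarded quadratic scaling as required. In the $xyz$ basis they found $M=2N$ by a direct construction, and $M=2N-2$ from the stabiliser construction of Lu, Gao and Duan~\cite{lu}. Their optimisations for $N\le12$ led them to conjecture that $M=N$ suffices there. Later numerical work has examined spin-1 RBMs for this model~\cite{dash}, but we know of no smaller exact construction in either basis.

Here we improve both counts and add lower bounds:
\begin{center}
\begin{tabular}{llll}
\hline
Basis & Accuracy & Ref.~\cite{pei} & This work\\ \hline
$xyz$ & exact & $2N-2$ & $N$ (Theorem~\ref{thm:xyz})\\
$S^z$ & exact & $\approx\frac52N^2$ & $(\frac12+o(1))N\log_2^2N$ (Theorem~\ref{thm:sz})\\
$S^z$ & arbitrary & $\approx\frac52N^2$ & $N$ (Theorem~\ref{thm:limit})\\
any & exact or arbitrary & -- & $\ge(N/2-1)\log_23$ (Theorem~\ref{thm:lower})\\ \hline
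\end{tabular}
\end{center}
The $S^z$ results are the main contribution. The construction behind Eq.~\eqref{eq:old} spends a hidden unit on each pair of sites at which the string order could fail. Our hidden units instead couple to the partial magnetisations of the chain and to sums of them, so that one unit tests many pairs at once. This height description of the string order goes back to den Nijs and Rommelse~\cite{nijs}. Prefix sums have also recently been used to represent Motzkin states with recurrent, feedforward, convolutional and transformer networks~\cite{zha}.

Sec.~\ref{sec:nqs} defines the spin-1 NQS and two tools for building one, and Sec.~\ref{sec:aklt} sets out the AKLT amplitudes. Sec.~\ref{sec:results} contains the three constructions followed by the lower bounds. Sec.~\ref{sec:conclusion} lists what remains open. Two calculations are placed in the appendices.

\section{Neural-network quantum states for spin-1}\label{sec:nqs}

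\subsection{Restricted Boltzmann machine approach}

Label three basis states of site $j$ by $v_j\in\{+1,0,-1\}$. The spin-1 NQS of Ref.~\cite{pei} with $M$ binary hidden units has amplitudes
\begin{equation}
\Psi({\bm v})=\prod_{j=1}^Ne^{a_jv_j+A_jv_j^2}\prod_{i=1}^M2\cosh\Big(b_i+\sum_{j=1}^N\big(w_{ij}v_j+W_{ij}v_j^2\big)\Big), \label{eq:rbm}
\end{equation}
with complex parameters. Overall constants are ignored. As in Ref.~\cite{pei}, we call an exact representation \emph{compact} if $M\le N$, and we measure accuracy by the overlap $\mathcal O=|\langle\PA|\Psi\rangle|^2/(\|\PA\|^2\|\Psi\|^2)$.

The tensor network form of the ansatz also allows zero entries in its coupling matrices, which corresponds to infinite parameters in Eq.~\eqref{eq:rbm}. Our constructions use only finite parameters. Our lower bounds hold for the wider class.

\subsection{Hidden units as filters}

\begin{Definition}[Product factors and filters]
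A \emph{product factor} is a function $\chi({\bm v})=\prod_j\chi_j(v_j)$ that is nowhere zero. A \emph{filter} is a sum of two product factors. A \emph{linear form} is a function $L({\bm v})=\sum_jc_jv_j$ with integer coefficients.
\end{Definition}

For any linear form $L$ and complex $q\ne0$ the function $q^L$ is a product factor.

\begin{Lemma}[Building an NQS]\label{lem:tools}
(i) A product factor multiplied by $M$ filters is an NQS with $M$ hidden units and finite parameters.

(ii) Let $L$ be a linear form and let $f:\{-r,\dots,r\}\to\mathbb C$ be not identically zero. Then a product factor multiplied by at most $2r$ filters equals $f(L)$ on all configurations with $|L|\le r$.
\end{Lemma}

\begin{proof}
(i) Any function on three points is a quadratic polynomial. A product factor is therefore $e^{\lambda}$, with $\lambda$ a constant plus a combination of the $v_j$ and $v_j^2$. The claim follows from $e^{\lambda}+e^{\lambda'}=e^{(\lambda+\lambda')/2}\,2\cosh\frac12(\lambda-\lambda')$.

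(ii) Choose a polynomial $p$ of degree at most $2r$ with $p(2^l)=f(l)$ for $|l|\le r$, and split $p(2^L)$ into linear factors $2^L-c$. Each is a filter if $c\ne0$ and a product factor if $c=0$.
\end{proof}

Part (ii) is an exact complex analogue of the fact that real RBMs can approximate symmetric functions efficiently~\cite{martens}.

\section{The AKLT state}\label{sec:aklt}

Throughout we take a ring of $N\ge3$ spins. In the $S^z$ basis the AKLT state is the MPS $\PA({\bm S})=\tr({\bf A}^{S_1}\cdots{\bf A}^{S_N})$, where $S_j\in\{+1,0,-1\}$ and
\begin{equation*}
{\bf A}^{+}=\sqrt2\,\ket0\bra1,\qquad{\bf A}^0=-\sigma^z=\ket1\bra1-\ket0\bra0,\qquad{\bf A}^-=-\sqrt2\,\ket1\bra0 .
\end{equation*}
The $xyz$ basis of Ref.~\cite{pei} is related to it by a single-site unitary that turns these into Pauli matrices, giving
\begin{equation}
\PA({\bm\alpha})=\tr(\sigma^{\alpha_1}\cdots\sigma^{\alpha_N}),\qquad\alpha_j\in\{x,y,z\}. \label{eq:pauli}
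\end{equation}
The transfer map $X\mapsto\sum_\alpha\sigma^\alpha X\sigma^\alpha$ has eigenvalues $3,-1,-1,-1$. Hence
\begin{equation}
\|\PA\|^2=3^N+3(-1)^N\ge\tfrac89\,3^N . \label{eq:norm}
\end{equation}

To describe the $S^z$ amplitudes we introduce the \emph{heights} $m_k$, their sum $T$, and the number $n$ of non-zero spins:
\begin{equation*}
m_0=0,\qquad m_k=\sum_{j=1}^kS_j,\qquad T=\sum_{k=1}^{N-1}m_k=\sum_{j=1}^N(N-j)S_j,\qquad n=\sum_{j=1}^NS_j^2 .
\end{equation*}
Every sum of heights is a linear form. For $\epsilon=\pm1$ define the \emph{sector}
\begin{equation*}
\cS_\epsilon=\big\{{\bm S}:\ m_N=0\ \text{and}\ m_k\in\{0,\epsilon\}\ \text{for all }k\big\}.
\end{equation*}
The two sectors share only the configuration ${\bm S}={\bm 0}$. We write ${\bf 1}_{\mathcal X}$ for the indicator function of a set $\mathcal X$.

\begin{Lemma}[Sector form of the amplitudes]\label{lem:sector}
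With the product factor $g=(-1)^{N+T}2^{n/2}$,
\begin{equation}
\PA({\bm S})=g({\bm S})\left[{\bf 1}_{\cS_+}({\bm S})+(-1)^N{\bf 1}_{\cS_-}({\bm S})\right]. \label{eq:sector}
\end{equation}
\end{Lemma}

\begin{proof}
Expand the trace over virtual states $r_0,\dots,r_N\in\{0,1\}$ with $r_N=r_0$. The element $\bra{r_{k-1}}{\bf A}^{S_k}\ket{r_k}$ vanishes unless $r_k=r_{k-1}+S_k$, and then it equals $-(-1)^{r_k}2^{|S_k|/2}$. So $r_k=r_0+m_k$, and the choices $r_0=0$ and $r_0=1$ require ${\bm S}\in\cS_+$ and ${\bm S}\in\cS_-$ respectively. The sign follows from $\sum_{k=1}^Nr_k=Nr_0+T$.
\end{proof}

A single sector is easy to represent. With $\omega=e^{2\pi\ii/3}$ the product $(1+(-1)^{m_N})\prod_{k=1}^N(1-\omega^{m_k+1})$ is proportional to $(1+\omega)^T{\bf 1}_{\cS_+}$. The difficulty is the sum of two sectors in Eq.~\eqref{eq:sector}, because an RBM multiplies its filters.

\section{Hidden unit complexity of the AKLT state}\label{sec:results}

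\subsection{Exact compact NQS in the $xyz$ basis}

We keep the two parity filters that Ref.~\cite{pei} uses for the nodal structure. The saving comes from rewriting the sign as that of a one-dimensional cluster state in suitable parity variables.

\begin{Theorem}[Compact $xyz$ NQS]\label{thm:xyz}
In the $xyz$ basis the AKLT state is exactly an NQS with $M=N$ hidden units and finite parameters.
\end{Theorem}

\begin{proof}
Set $(p_j,q_j)=(1,0),(1,1),(0,1)$ for $\alpha_j=x,y,z$, so that $\sigma^{\alpha_j}=\ii^{p_jq_j}(\sigma^x)^{p_j}(\sigma^z)^{q_j}$. Let $P_k,Q_k\in\{0,1\}$ be the parities of $p_1+\dots+p_k$ and $q_1+\dots+q_k$, with $Q_0=0$. Moving every $\sigma^x$ to the left in Eq.~\eqref{eq:pauli} gives
\begin{equation*}
\PA({\bm\alpha})=2\,\ii^{\sum_jp_jq_j}\,(-1)^{\Theta}\,\delta_{P_N,0}\,\delta_{Q_N,0},\qquad\Theta=\sum_{k=1}^Np_kQ_{k-1}.
\end{equation*}
All $(-1)^{P_k}$ and $(-1)^{Q_k}$ are product factors. We treat the nodes and the signs in turn.
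\begin{enumerate}
\item \emph{Nodal structure.} The two filters $1+(-1)^{P_N}$ and $1+(-1)^{Q_N}$ give the Kronecker deltas. From now on we may assume $P_N=Q_N=0$.

\item \emph{Sign structure.} Let $\ell_k=P_k$ for odd $k$ and $\ell_k=Q_k$ for even $k$. For even $k<N$ we have, modulo 2,
\begin{equation*}
p_kQ_{k-1}+p_{k+1}Q_k\equiv p_kq_k+(P_{k-1}+P_{k+1})Q_k=p_kq_k+\ell_{k-1}\ell_k+\ell_k\ell_{k+1}.
\end{equation*}
The $k=1$ term of $\Theta$ is zero. For even $N$ the remaining term is $p_NQ_{N-1}=p_Nq_N$. For odd $N$ the last product $\ell_{N-1}\ell_N$ vanishes. In both cases
\begin{equation*}
\Theta\equiv\sum_{k\ {\rm even}}p_kq_k+\sum_{k=1}^{N-2}\ell_k\ell_{k+1}\pmod 2 .
\end{equation*}
The first sum contributes only a product factor. For the second we use the $N-2$ filters
\begin{equation*}
\Upsilon_k=1+\ii(-1)^{\ell_k+\ell_{k+1}}=(1+\ii)(-\ii)^{\ell_k+\ell_{k+1}}(-1)^{\ell_k\ell_{k+1}},\qquad1\le k\le N-2 .
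\end{equation*}
Each interior $\ell_k$ occurs in two of them, so
\begin{equation*}
\prod_{k=1}^{N-2}\Upsilon_k=(1+\ii)^{N-2}(-\ii)^{\ell_1+\ell_{N-1}}(-1)^{\ell_2+\dots+\ell_{N-2}}\,(-1)^{\sum_{k=1}^{N-2}\ell_k\ell_{k+1}} .
\end{equation*}
Here $\ell_1=p_1$, while $\ell_{N-1}$ equals $p_N$ for even $N$ and $q_N$ for odd $N$. Everything in front of the last sign is therefore a product factor, which we divide out.
\end{enumerate}
We have used $N$ filters, and Lemma~\ref{lem:tools}(i) completes the proof.
\end{proof}

The count $N-2$ for the sign structure matches the point at which the infidelity drops sharply in the calculations of Ref.~\cite{pei}, where the nodes were imposed by the sampling.

\subsection{Exact NQS of nearly linear size in the $S^z$ basis}

We must remove every configuration whose heights take both signs. Within a sector, a running sum of heights moves away from zero and never returns. We will detect forbidden configurations by such a return. The test must be made only where the height is non-zero, and must leave the amplitude unchanged elsewhere. The next lemma achieves this with logarithmically many filters, using Euler's identity $(1-y)\prod_{j=0}^{s-1}(1+y^{2^j})=1-y^{2^s}$.

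\begin{Lemma}[Switched test]\label{lem:switch}
Let $m$ and $L$ be linear forms, let $s\ge1$, and put $y=\frac12\exp(2\pi\ii L/2^s)$. The function
\begin{equation*}
G_s(m,L)=\frac{\big(1-2^my\big)\big(1+(-2)^{-m}y\big)}{1-2^{-2^s}}\prod_{j=1}^{s-1}\big(1+y^{2^j}\big)
\end{equation*}
is a constant times $s+1$ filters. It satisfies
\begin{equation*}
G_s(0,L)=1,\qquad G_s(\pm1,L)=F_s(L):=\frac{(1-2y)(1-y/2)}{1-y^2},
\end{equation*}
and $F_s(L)=0$ if and only if $2^s$ divides $L$.
\end{Lemma}

\begin{proof}
Each of the $s+1$ brackets is $1$ plus a product factor. For $m=0$ their product is $1-y^{2^s}=1-2^{-2^s}$ by Euler's identity. For $m=\pm1$ the first two brackets multiply to $(1-2y)(1-y/2)$ in place of $1-y^2$. Since $|y|=\frac12$, the only possible zero of $F_s$ is at $2y=1$.
\end{proof}

\begin{Theorem}[Nearly linear $S^z$ NQS]\label{thm:sz}
Let $D=\lceil\log_2(N-1)\rceil$. In the $S^z$ basis the AKLT state is exactly an NQS with finite parameters and
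\begin{equation*}
M\le\tfrac12N(D+1)(D+8).
\end{equation*}
\end{Theorem}

\begin{proof}
Build a binary tree of intervals with root $\{1,\dots,N-1\}$. Each interval $I$ with $|I|\ge2$ is split into a left child $I'$ and a right child $I''$, of sizes $\lceil|I|/2\rceil$ and $\lfloor|I|/2\rfloor$. The intervals at depth $d$ are disjoint and have size at most $2^{D-d}$. Write $T_I=\sum_{k\in I}m_k$, so the root has $T_I=T$. The filters come in three groups.
\begin{enumerate}
\item \emph{Confine the heights.} Take
\begin{equation*}
K=\big(1+(-1)^{m_N}\big)\prod_{k=1}^N\big(1+\ii^{m_k}\big).
\end{equation*}
The heights change by at most one per site, so a path that leaves $\{-1,0,1\}$ passes through $\pm2$ and has $K=0$. Thus $K\ne0$ requires $|m_k|\le1$ for all $k$, and then also $m_N=0$. On $\cS_\epsilon$ exactly $|T|$ heights are non-zero, and
\begin{equation}
K=2^{N+1}\Big(\frac{1+\epsilon\ii}{2}\Big)^{|T|}. \label{eq:K}
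\end{equation}
This is a non-vanishing function of $T$ alone, since $\epsilon$ is the sign of $T$ whenever $T\ne0$.

\item \emph{Remove mixed signs.} For an interval $I$ at depth $d$ with $|I|\ge2$ put $s=D-d+1$, so that $2^s>|I|$. Define
\begin{equation*}
\Gamma_I=\prod_{k\in I}G_s(m_k,L_{I,k}),\qquad
L_{I,k}=\begin{cases}\sum_{l\in I,\ l\le k}m_l,&k\in I'',\\[2pt] \sum_{l\in I,\ l\ge k}m_l,&k\in I'.\end{cases}
\end{equation*}
Suppose that $K\neq0$ and that the heights take both values $+1$ and $-1$. Choose a smallest interval $I$ of the tree on which both occur. Neither child contains both. So for some $\epsilon$ the non-zero heights in $I'$ all equal $\epsilon$, those in $I''$ all equal $-\epsilon$, and each child has at least one.

Assume first that $|T_{I'}|\le|T_{I''}|$. As $k$ runs through $I''$ from left to right, the sum $L_{I,k}$ moves from $T_{I'}\neq0$ to $T_I$ in steps of $0$ or $-\epsilon$, and $\epsilon T_I\le0$. It therefore reaches zero. At the first $k$ where it does so $m_k\ne0$, and the corresponding factor of $\Gamma_I$ is $F_s(0)=0$. If $|T_{I'}|>|T_{I''}|$ the same argument applies as $k$ runs through $I'$ from right to left. Hence $K\prod_I\Gamma_I$ vanishes outside $\cS_+\cup\cS_-$.

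Now let ${\bm S}\in\cS_\epsilon$. The factors of $\Gamma_I$ with $m_k=0$ equal 1. At the positions $k\in I''$ with $m_k\ne0$, the sum $L_{I,k}$ takes each of the values $T_{I'}+\epsilon,\,T_{I'}+2\epsilon,\dots,T_I$ exactly once. The same holds in $I'$ with the children exchanged. Define $\Phi_I(0)=1$ and $\Phi_I(\pm r)=\prod_{j=1}^rF_s(\pm j)$ for $1\le r\le|I|$. These numbers are non-zero because $2^s>|I|$, and on both sectors
\begin{equation}
\Gamma_I=\frac{\Phi_I(T_I)^2}{\Phi_I(T_{I'})\,\Phi_I(T_{I''})}. \label{eq:Gamma}
\end{equation}

\item \emph{Restore the amplitudes.} By Eqs.~\eqref{eq:K} and \eqref{eq:Gamma}, on $\cS_+\cup\cS_-$ we have
\begin{equation*}
K\prod_I\Gamma_I=\prod_J\varphi_J(T_J).
\end{equation*}
Here $J$ runs over all intervals of the tree, including the leaves, and each $\varphi_J$ is a fixed nowhere-zero function on $\{-|J|,\dots,|J|\}$. On the same set the bracket in Eq.~\eqref{eq:sector} equals $\tau(T)$, where $\tau(T)=1$, $1+(-1)^N$ or $(-1)^N$ according as $T>0$, $T=0$ or $T<0$.

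Use Lemma~\ref{lem:tools}(ii) to multiply by $\tau(T)/\varphi_J(T)$ for the root and by $1/\varphi_J(T_J)$ for every other $J$. This takes at most $2|J|$ filters for each $J$. The new filters are finite everywhere, so the zeros of steps 1 and 2 are preserved. Multiplying by $g$ gives $\PA$ on every configuration.
\end{enumerate}
Step 1 uses $N+1$ filters. Step 2 uses at most $(N-1)\sum_{d=0}^{D-1}(D-d+2)=\frac12(N-1)D(D+5)$. Step 3 uses at most $2(N-1)(D+1)$. The total is at most $\frac12(N-1)(D^2+9D+4)+N+1$, which is below the stated bound.
\end{proof}

The bound is smaller than Eq.~\eqref{eq:old} for all $N\ge13$.

\subsection{Arbitrary accuracy with $N$ hidden units in the $S^z$ basis}

The logarithms disappear if forbidden configurations need only be made arbitrarily small. Consider the quantity
\begin{equation*}
\sum_{k=1}^{N-1}|m_k|-|T| .
\end{equation*}
It is zero when the non-zero heights share a sign, and positive otherwise. Its first term can be supplied by the same filters that confine the heights. Its second term comes from a single hidden unit, whose two values select the two sectors.

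\begin{Theorem}[$S^z$ NQS of arbitrary accuracy]\label{thm:limit}
For every $0<\zeta\le N^{-1/2}$ there is an NQS $\Psi_\zeta$ in the $S^z$ basis with $M=N$ hidden units and
\begin{equation*}
1-\mathcal O\le12N\zeta^2 .
\end{equation*}
In particular, any infidelity $\delta\in(0,1)$ is reached with $N$ hidden units and parameters of modulus $O(N\log(N/\delta))$.
\end{Theorem}

\begin{proof}
Choose $\theta\in(0,\pi/2)$ with $\cos\theta=\zeta$. Let $\cW$ be the set of configurations with $|m_k|\le1$ for all $k\le N-1$ and with $m_N$ even.
\begin{enumerate}
\item \emph{Confine and weight the heights.} Define
\begin{equation*}
u(0,m)=\cos\theta m,\qquad u(\pm1,m)=\frac{\sin\theta(1\mp m)}{\sqrt2\,\sin\theta}.
\end{equation*}
We can write $u(S,m)=c(S)e^{\ii\theta m}+c(S)^*e^{-\ii\theta m}$ with $c(S)\ne0$. So $u(S_k,m_{k-1})$ is a filter for $k\ge2$, and for $k=1$ it is a product factor. Its values for $|m_{k-1}|\le1$ are
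\begin{equation*}
\begin{array}{c|ccccc}
m_{k-1}\to m_k&0\to0&0\to\pm1&\pm1\to\pm1&\pm1\to0&\pm1\to\pm2\\ \hline
u&1&1/\sqrt2&\zeta&\sqrt2\,\zeta&0
\end{array}
\end{equation*}
We close the chain with one more filter and set
\begin{equation*}
U=\tfrac12\big(\sqrt2\,\zeta\big)^{|S_N|}\big(1+(-1)^{m_N}\big)\prod_{k=1}^{N-1}u(S_k,m_{k-1}).
\end{equation*}
This contains $N-1$ filters and vanishes outside $\cW$. On $\cW$ the closing filter equals $1$ if $m_{N-1}=0$ and $\sqrt2\,\zeta$ if $m_{N-1}=\pm1$. Every step that starts from a non-zero height thus contributes one power of $\zeta$, and the factors $1/\sqrt2$ and $\sqrt2$ cancel in pairs. Therefore
\begin{equation*}
U={\bf 1}_{\cW}\,\zeta^{\sum_{k=1}^{N-1}|m_k|}.
\end{equation*}

\item \emph{Select the sectors.} The last filter is
\begin{equation*}
V=\zeta^{-(T-m_N/2)}+(-1)^N\zeta^{\,T-m_N/2}.
\end{equation*}
Put $\Psi_\zeta=gUV$, and let $\nu_\epsilon$ be the number of $k\le N-1$ with $m_k=-\epsilon$. Then
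\begin{equation}
\Psi_\zeta=g\,{\bf 1}_{\cW}\left[\zeta^{E_+}+(-1)^N\zeta^{E_-}\right],\qquad E_\epsilon=2\nu_\epsilon+\tfrac12\epsilon\,m_N . \label{eq:psizeta}
\end{equation}
On $\cW$ we have $|m_N|\le2$, so $E_\epsilon\ge\nu_\epsilon$ whenever $\nu_\epsilon\ge1$. If $\nu_\epsilon=0$ there are two possibilities. Either $m_N=0$, in which case ${\bm S}\in\cS_\epsilon$ and $E_\epsilon=0$, or $m_N=2\epsilon$ and $E_\epsilon=1$. Thus $E_\epsilon$ is a non-negative integer that vanishes exactly on $\cS_\epsilon$.
\end{enumerate}
By Lemma~\ref{lem:sector}, $\Psi_\zeta$ is a polynomial in $\zeta$ with constant term $\PA$. App.~\ref{app:error} bounds the remainder and gives $1-\mathcal O\le12N\zeta^2$. For the last claim take $\zeta=\sqrt{\delta/(12N)}$. The exponent in $V$ has coefficients of modulus at most $N$, and all parameters are then $O(N\log(1/\zeta))$.
\end{proof}

Theorem~\ref{thm:limit} places the AKLT state in the closure of the $N$-unit ansatz. In the language of Ref.~\cite{antolini} it bounds a Hadamard border rank, whereas Theorem~\ref{thm:sz} bounds the rank itself. It follows that when an $S^z$ basis calculation with $M\ge N$ stalls at a non-zero infidelity, the expressiveness of the ansatz is not the cause. Our family has large weights and relies on finely tuned zeros, so we make no claim that an optimiser will find it.

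\subsection{Lower bounds in any local basis}

Expanding the product of $M$ filters writes an NQS as a sum of $2^M$ product states. This remains true with zeros in the coupling matrices and with unary encoding. The Schmidt rank across any cut is therefore at most $2^M$, a standard observation~\cite{deng,chen}. Contiguous cuts of the AKLT ring have rank at most four and give almost nothing. Extensive cuts carry much more entanglement~\cite{hsieh,rao}, and we use
\begin{equation*}
\mathcal A=\{1,3,\dots,2\lfloor N/2\rfloor-1\}.
\end{equation*}

\begin{Lemma}[Alternating cut]\label{lem:cut}
Between $\mathcal A$ and its complement the AKLT state has Schmidt rank at least $3^{N/2-1}$. Each squared Schmidt coefficient of the normalised state is at most $(2/3)^{N-2}$.
\end{Lemma}

The proof is given in App.~\ref{app:cut}.

\begin{Theorem}[Linear lower bounds]\label{thm:lower}
Fix any orthonormal basis on each site.

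(i) If the AKLT state is an NQS with $M$ hidden units, or a limit of such states, then $M\ge(N/2-1)\log_23$.

(ii) Every NQS with $M$ hidden units satisfies $\mathcal O\le2^M(2/3)^{N-2}$.
\end{Theorem}

\begin{proof}
Schmidt coefficients do not depend on the local bases, and a limit of matrices of rank at most $2^M$ has rank at most $2^M$. Lemma~\ref{lem:cut} then gives (i). By the Eckart-Young theorem, the overlap $\mathcal O$ of a state of Schmidt rank at most $2^M$ is bounded by the sum of the $2^M$ largest squared Schmidt coefficients of the target. This gives (ii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved that the AKLT state is compact in the $xyz$ basis, as Pei and Clark conjectured. In the $S^z$ basis we have reduced the exact hidden unit count from quadratic to $O(N\log^2N)$, and shown that $N$ hidden units give arbitrary accuracy. By Theorem~\ref{thm:lower} the two constructions with $M=N$ are asymptotically optimal to within a factor $2/\log_23\approx1.26$, and no other local basis can do better by more than this. For the AKLT state the choice between the two bases therefore changes the exact hidden unit complexity by at most a factor $O(\log^2N)$, rather than by a factor of order $N$.

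Three questions remain open. First, we have not determined the optimal constant between $\frac12\log_23$ and $1$. Second, we do not know whether an exact $S^z$ representation with $O(N)$ hidden units exists. Third, our $xyz$ construction has bounded weights, while our $N$-unit $S^z$ construction has weights that grow with $N$ and with the accuracy. Whether that growth is necessary may be the more relevant question for the basis dependence seen in variational calculations.

\appendix

\section{Error bound for the $N$-unit construction}\label{app:error}

By Eqs.~\eqref{eq:sector} and \eqref{eq:psizeta}, $\Psi_\zeta-\PA=\Delta_++(-1)^N\Delta_-$, where $\Delta_\epsilon=g\,\zeta^{E_\epsilon}{\bf 1}_{\cW\setminus\cS_\epsilon}$. Since $|g|^2=2^n$, we can evaluate $\|\Delta_\epsilon\|^2$ as a sum over height paths. A step has weight 1 if $S_k=0$ and weight 2 otherwise, and the whole path carries the extra factor $\zeta^{2E_\epsilon}$.

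Fix the set of $\nu$ positions $k\le N-1$ at which $m_k=-\epsilon$. At each of the first $N-1$ steps the next height is then either prescribed or restricted to $\{0,\epsilon\}$. The available steps therefore have total weight at most 3.

If $\nu\ge1$ the last step has total weight at most 4, and $\zeta^{2E_\epsilon}\le\zeta^{2\nu}$. If $\nu=0$ the condition ${\bm S}\notin\cS_\epsilon$ forces $m_N=2\epsilon$, so the last step has weight 2 and $E_\epsilon=1$. Summing over the sets of positions,
\begin{equation*}
\|\Delta_\epsilon\|^2\le3^{N-1}\Big[2\zeta^2+4\big((1+\zeta^2)^{N-1}-1\big)\Big]\le8N\zeta^2\,3^{N-1}.
\end{equation*}
The last inequality uses $N\zeta^2\le1$ and $e^t-1\le2t$ for $0\le t\le1$.

The infidelity is the squared distance from $\PA$ to the line spanned by $\Psi_\zeta$, divided by $\|\PA\|^2$. With Eq.~\eqref{eq:norm} we obtain
\begin{equation*}
1-\mathcal O\le\frac{(\|\Delta_+\|+\|\Delta_-\|)^2}{\|\PA\|^2}\le\frac{32N\zeta^2\,3^{N-1}}{\frac89\,3^N}=12N\zeta^2 .
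\end{equation*}

\section{Schmidt decomposition across the alternating cut}\label{app:cut}

We prove Lemma~\ref{lem:cut} in the $xyz$ basis.

\paragraph{Rank.} Consider the $6\times6$ matrix $R_{(\alpha,t),(\beta,s)}=\bra s\sigma^\alpha\sigma^\beta\ket t$, with $s,t\in\{0,1\}$. We claim it is invertible. A vector in its kernel is a triple of row vectors $\xi_\beta$ with $\sum_\beta\xi_\beta\sigma^\alpha\sigma^\beta=0$ for each $\alpha$. Put $\eta=\sum_\beta\xi_\beta\sigma^\beta$. The relation $\sigma^\alpha\sigma^\beta=2\delta_{\alpha\beta}-\sigma^\beta\sigma^\alpha$ gives $2\xi_\alpha=\eta\sigma^\alpha$. Multiplying on the right by $\sigma^\alpha$ and summing over $\alpha$ gives $2\eta=3\eta$. So $\eta=0$, and all $\xi_\alpha$ vanish.

Let $r=\lfloor N/2\rfloor-1$ and label the first $2r$ sites $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$. Define
\begin{equation*}
X=\sigma^{\alpha_1}\sigma^{\beta_1}\cdots\sigma^{\alpha_r}\sigma^{\beta_r},\qquad Y_{({\bm\alpha},t),({\bm\beta},s)}=\bra sX\ket t .
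\end{equation*}
Then $Y=R_r\cdots R_1$, where $R_j$ is $R$ acting on the virtual space $\mathbb C^2$ and the $j$th copy of $\mathbb C^3$. Hence $Y$ is an invertible matrix of size $2\cdot3^r$.

Contracting one site with a fixed vector cannot increase the Schmidt rank, and it can replace the Pauli matrix at that site by any traceless matrix. We replace the matrix at site $2r+2$ by $\ket1\bra0$. Let $\alpha$ be the label of site $2r+1\in\mathcal A$.

For even $N$ the amplitudes become $\bra0X\sigma^\alpha\ket1$. The choices $\alpha=x,z$ reproduce, up to signs of rows, the $3^r$ columns of $Y$ with $s=0$. These columns are linearly independent, so the rank is at least $3^r=3^{N/2-1}$.

For odd $N$ there is one further site $N\notin\mathcal A$, with label $\beta$, and the amplitudes become $\bra0\sigma^\beta X\sigma^\alpha\ket1$. The choices $\alpha,\beta\in\{x,z\}$ reproduce all of $Y$ up to signs of rows. The rank is at least $2\cdot3^r>3^{N/2-1}$.

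\paragraph{Largest coefficient.} The map $\mathcal V:\mathbb C^2\otimes\mathbb C^2\to\mathbb C^3$ with elements $\mathcal V_{\alpha,st}=\bra s\sigma^\alpha\ket t/\sqrt2$ has orthonormal rows, so its norm is 1. By Eq.~\eqref{eq:pauli}, $\PA$ is $2^{N/2}\mathcal V^{\otimes N}$ applied to one pair $\ket{00}+\ket{11}$ on each bond. View the state as a matrix across the cut. A pair that crosses the cut has operator norm 1, and a pair that does not has norm $\sqrt2$. Every bond crosses when $N$ is even, and all but one cross when $N$ is odd. The largest squared singular value is thus at most $2^{N+1}$. Dividing by Eq.~\eqref{eq:norm} gives $\frac94(2/3)^N=(2/3)^{N-2}$. \qed

\end{document}
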